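# Characterizing Language Generation for Learnable Families: Almost Disjoint Subfamilies and a Helly-Type Trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of languages is generatable in the limit exactly when it has a compatible assignment of finite witnesses. This criterion does not say what a nongeneratable family must contain. We identify the obstruction for families of finite VC dimension. Call a subfamily *$k$-disjoint* if any $k$ of its members have finite intersection, where $k$ depends only on the VC dimension. If all such subfamilies are finite, generation is possible with singleton witnesses. If one is uncountable, generation is impossible. For Borel families, and more generally analytic ones, this is the only obstruction up to measure zero: in its absence, every prior admits a generator that succeeds on almost every target, from all of its texts. The same condition characterizes generation of every target under prescribed deadlines, generation with feedback, and ordinary generation of function graphs. The characterization extends to all analytic families that are nonuniformly PAC learnable. Its main ingredient is an uncountable $(p,q)$-theorem. An example of VC dimension at most two shows that the exceptional null set cannot be removed.

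| Largest $k$-disjoint subfamily | Generatable in the limit | Almost surely, under every prior | Under every deadline |
|---|---|---|---|
| Finite | Yes, with singleton witnesses | Yes | Yes |
| Countably infinite | Both outcomes occur | Yes | Yes |
| Uncountable | No | No | No |

*Table 1. The three regimes for analytic families of finite VC dimension.*

## 1 Introduction

In language generation in the limit, an adversary lists an unknown infinite language. From some time on, the generator must name members of that language that have not yet been listed. Kleinberg and Mullainathan (2024) proved this possible for every countable family. Families with real parameters are typically uncountable, and for them generation can fail. Raman, Li and Tewari (2025) asked for a characterization. Li, Han, Jiang and Gao (2026) gave one, in terms of a global assignment of finite witnesses to the languages.

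Such an assignment certifies success. It supplies no configuration that explains failure, as shattered sets do in PAC learning. Li et al. leave an intrinsic criterion open and ask which regularity assumptions lead to canonical witnesses. They also prove two barriers: failure cannot be detected on countable subfamilies, and it can occur when all finite intersections are infinite.

We show that finite VC dimension yields an intrinsic criterion. It inspects only $k$ languages at a time, on subfamilies of size $\aleph_1$, the least size that the first barrier allows.

**Three regimes.** Theorem 2.4 classifies a family by the size of its $k$-disjoint subfamilies. If all are finite, one generator succeeds on every target and every text, and a single example per target suffices to lock it. For instance, every PAC learnable family whose languages have lower density at least a fixed $c>0$ is generatable in the limit. An uncountable $k$-disjoint subfamily, in contrast, defeats every countable collection of generators.

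**An exact characterization.** For analytic families, Theorem 2.6 shows that uncountable $k$-disjoint subfamilies are the only obstruction in each of the following settings:

- The target is drawn from an arbitrary known prior, and the text remains adversarial.
- Target and text are adversarial, but the generator knows some bound, however weak, on how long each element can be withheld.
- The model is unchanged, and non-membership can be inferred from positive data, as it can for graphs of functions.

Two of the supporting results need no VC assumption. Every prior has a single generator that is optimal for almost every language (Theorem 5.1). Generation under deadlines has a forbidden-subfamily characterization for all analytic families (Theorem 5.2).

**What remains undecided.** In the middle regime, we do not decide whether one generator handles every target and every text. Proposition 7.1 shows that the size of $k$-disjoint subfamilies cannot decide this.

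### 1.1 Relation to earlier work

Raman, Li and Tewari (2025) showed that uniform generatability and PAC learnability are incomparable. Hanneke, Karbasi, Mehrotra and Velegkas (2025) and Bai, Panigrahi and Zhang (2026) showed that generatability is not closed under unions. Proposition 7.1 adapts their construction to bounded VC dimension, and Theorem 5.1 shows that all such failures are null under every prior.

Countable inner covers were introduced by Hanneke et al. (2026) to characterize generation with feedback. Mansouri, Pour, Velegkas and Zilles (2026) extended that result and characterized stable generation by witnesses. These criteria assert that an auxiliary object exists. Our results describe what a family contains when it has no inner cover.

Deadlines resemble the bounded-displacement enumerations of Mehrotra, Velegkas, Yu and Zhou (2025). They differ from the fixed order studied by Panigrahi, Wei and Zhang (2026), under which some uncountable almost disjoint families become generatable.

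The finite regime combines the $(p,q)$-theorem of Matoušek (2004) with its infinite form due to Jung and Pálvölgyi (2024). It also uses Rosenthal compactness, in the manner of Simon (2015). To our knowledge, the uncountable form in Theorem 4.4 is new. Its staggered construction of a measure is inspired by constructions of Rajchman measures (Kechris and Louveau, 1987), and its counting step follows Matoušek's proof of the fractional Helly theorem. The compact subfamily in Theorem 5.2 is a perfect-set construction of the kind developed by Spinas (2004).

Section 2 states the results. Sections 3 and 4 prove the trichotomy, and Section 5 proves the characterization. Sections 6–8 give consequences, counterexamples and limitations.

## 2 The model and the trichotomy

Let $X=\{0,1,2,\dots\}$; other countably infinite universes are handled by relabeling. A *language* is an infinite subset of $X$, and a *family* is a set of languages. A *text* for $L$ is a sequence $x_1,x_2,\dots$ with range $L$. Put $S_t=\{x_1,\dots,x_t\}$.

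A *generator* is any function $G$ from finite sequences to $X$. It *generates* $L$ if, on every text for $L$, we have $G(x_1,\dots,x_t)\in L\setminus S_t$ for all large $t$. A family is *generatable* if one generator generates all its members.

**Fact 2.1** (Li et al., 2026, Theorem 2.3). *A family $\mathcal H$ is generatable if and only if there are finite witnesses $T(L)\subseteq L$ such that, for each finite $S$, the active family $\{L\in\mathcal H:T(L)\subseteq S\subseteq L\}$ is empty or has infinite intersection.*

For infinite $C\subseteq X$, the *cone* ${\uparrow}C$ is the set of supersets of $C$. A family is *covered* if it lies in a countable union of cones, that is, if it has a countable inner cover. Subfamilies and countable unions of covered families are covered.

**Lemma 2.2.** *A family is covered if and only if it is a countable union of generatable families.*

*Proof.* Each cone is generatable. Conversely, take witnesses for a generatable family. The languages with a given witness $F$ are all active at $F$, so they lie in one cone. There are only countably many $F$. ∎

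The *dual shatter function* $\pi^*_{\mathcal H}(m)$ is the maximum, over $L_1,\dots,L_m\in\mathcal H$, of the number of distinct vectors $(\mathbf 1[x\in L_i])_{i\le m}$ with $x\in X$.

**Definition 2.3.** An integer $k\ge2$ is *admissible* for $\mathcal H$ if $\pi^*_{\mathcal H}(m)=o(m^k)$. A family is *$k$-disjoint* if any $k$ distinct members have finite intersection.

If $\mathcal H$ has VC dimension $d$, its dual has VC dimension less than $2^{d+1}$ (Assouad, 1983). Hence $k=2^{d+1}$ is admissible by the Sauer–Shelah lemma. For halfspaces over any embedding of $X$ in $\mathbb R^r$, one can take $k=r+1$.

Give $2^X$ the product topology. A family is *analytic* if it is empty or a continuous image of $\mathbb N^{\mathbb N}$. This includes all Borel families and all families parametrized in a Borel way by real vectors.

**Theorem 2.4 (Trichotomy).** *Let $\mathcal H$ have finite VC dimension, and let $k$ be admissible.*

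1. *If every $k$-disjoint subfamily is finite, then $\mathcal H$ is generatable, with singleton witnesses.*
2. *If $\mathcal H$ is analytic and every $k$-disjoint subfamily is countable, then $\mathcal H$ is covered.*
3. *If some $k$-disjoint subfamily is uncountable, then $\mathcal H$ is not covered, and so is not generatable.*

**Definition 2.5.**

- A *prior* on $\mathcal H$ is a Borel probability measure on $2^X$ concentrated on a Borel subset of $\mathcal H$.
- A *deadline* is a function $f:X\to\mathbb N$. A text for $L$ is *$f$-timely* if every $x\in L$ appears by time $f(x)$. A family is *generatable under $f$* if one generator is eventually correct on all $f$-timely texts of its members.
- A family $\mathcal H$ is *positively resolved* if, for all $L\in\mathcal H$ and $x\notin L$, there is a finite $F\subseteq L$ such that no member of $\mathcal H$ contains $F\cup\{x\}$.

Countable unions of families of finite VC dimension are exactly the nonuniformly PAC learnable families (Benedek and Itai, 1994). They include all countable families.

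**Theorem 2.6 (Characterization).** *Let $\mathcal H$ be analytic and a countable union of families of finite VC dimension. The following are equivalent.*

- *(a) There is no $k$ for which $\mathcal H$ has an uncountable $k$-disjoint subfamily.*
- *(b) $\mathcal H$ is covered.*
- *(c) For every prior on $\mathcal H$, some generator generates almost every language.*
- *(d) $\mathcal H$ is generatable under every deadline.*

*If these conditions fail, then $\mathcal H$ contains a $k$-disjoint Cantor set for some $k$, and it carries a prior under which every generator fails almost surely. If $\mathcal H$ is positively resolved, the conditions are also equivalent to generatability.*

In (c), success on a language still means success on all its texts. Condition (b) is equivalent to set-valued generation with membership queries (Hanneke et al., 2026; see Mansouri et al., 2026, Theorem 4.5). Thus (a) characterizes that model too.

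## 3 Finite piercing and singleton witnesses

We first pierce the family by finitely many ultrafilters. We then replace each ultrafilter by a sequence along which membership stabilizes.

### 3.1 Three tools

**Fact 3.1** (Matoušek, 2004). *Let $\mathcal F$ be a system of nonempty sets with dual shatter function $o(m^k)$.*

- *(a) For every $\alpha>0$ there is $\beta>0$ with the following property. If at least $\alpha\binom mk$ of the $k$-subsets of $m$ members have a common point, then some point lies in at least $\beta m$ of these members.*
- *(b) For every $p\ge k$ there is $N$ with the following property. Any finite subsystem in which, among every $p$ members, some $k$ have a common point can be pierced by $N$ points.*

**Fact 3.2** (Jung and Pálvölgyi, 2024). *Suppose a set system has property (a) above. If it has arbitrarily large finite subsystems in which no $k$ members have a common point, then it has an infinite such subsystem.*

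**Fact 3.3** (Rosenthal, 1974, 1977; Bourgain, Fremlin and Talagrand, 1978).

- *(a) Every sequence of subsets of a set has a subsequence whose indicators converge pointwise, or a Boolean independent subsequence.*
- *(b) Let $\mathcal F$ be a uniformly bounded set of continuous functions on a compact metrizable space. Suppose every sequence in $\mathcal F$ has a pointwise convergent subsequence. Then every function in the pointwise closure of $\mathcal F$ is the pointwise limit of a sequence from $\mathcal F$.*

### 3.2 Finitely many sequences suffice

The closure $\overline{\mathcal H}\subseteq2^X$ has the same traces on finite sets as $\mathcal H$, and hence the same VC dimension.

**Lemma 3.4.** *Let $\mathcal H$ have finite VC dimension.*

- *(a) Every sequence of distinct points has a subsequence along which membership in each $L\in\overline{\mathcal H}$ is eventually constant.*
- *(b) For every nonprincipal ultrafilter $U$ on $X$ there is an infinite $A\subseteq X$ such that, for each $L\in\mathcal H$, the set $A\setminus L$ is finite if $L\in U$, and $A\cap L$ is finite otherwise.*

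*Proof.* Apply Fact 3.3(a) to the sets $\{L\in\overline{\mathcal H}:x_n\in L\}$. An independent subsequence would give arbitrarily large shattered sets. This proves (a).

For (b), add an isolated point $*$ to $\overline{\mathcal H}$. Define continuous functions by $e_x(L)=\mathbf 1[x\in L]$ and $e_x(*)=1/(x+1)$. By (a), Fact 3.3(b) applies to them. Their limit along $U$ is therefore the pointwise limit of a sequence $e_{x_n}$. This limit vanishes at $*$, so $x_n\to\infty$. At $L$ it equals $\mathbf 1[L\in U]$. Take $A=\{x_n:n\ge1\}$. ∎

**Proposition 3.5.** *Let $\mathcal H$ have finite VC dimension, let $k$ be admissible, and suppose every $k$-disjoint subfamily is finite. Then there are infinite sets $A_1,\dots,A_N$ such that, for every $L\in\mathcal H$:*

- *for each $i$, either $A_i\setminus L$ or $A_i\cap L$ is finite;*
- *for at least one $i$, the set $A_i\setminus L$ is finite.*

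*In particular, $\mathcal H$ is covered.*

*Proof.* Let $X^*$ be the compact space of nonprincipal ultrafilters on $X$. Put $L^*=\{U\in X^*:L\in U\}$, a nonempty clopen set. Finitely many sets $L^*$ have a common point exactly when the corresponding languages have infinite intersection. An ultrafilter contains exactly one cell of the Venn diagram of $L_1,\dots,L_m$, and that cell is nonempty. So the system $\{L^*:L\in\mathcal H\}$ has dual shatter function $o(m^k)$.

By Facts 3.1(a) and 3.2, there is $p\ge k$ such that among any $p$ members of this system, some $k$ meet. By Fact 3.1(b), every finite subsystem is pierced by $N$ ultrafilters, for a fixed $N$. The tuples in $(X^*)^N$ that pierce a given $L^*$ form a closed set. Compactness therefore gives $U_1,\dots,U_N$ piercing the whole system.

Apply Lemma 3.4(b) to each $U_i$ to obtain $A_i$. The tails of the sets $A_i$ form a countable inner cover. ∎

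*Proof of Theorem 2.4(1).* Take $A_1,\dots,A_N$ from Proposition 3.5, and let $A$ be their union. For each $L$, choose $w(L)\in L\cap A$ so large that each set $A_i\cap[w(L),\infty)$ is contained in $L$ or disjoint from $L$. Put $T(L)=\{w(L)\}$.

Suppose some language is active at $S$. Let $y=\max(S\cap A)$, and fix $i$ with $y\in A_i$. Every active $L$ satisfies $w(L)\le y$ and $y\in L\cap A_i$. It therefore contains $A_i\cap[y,\infty)$. Thus the active intersection is infinite, and Fact 2.1 applies. ∎

The generator is explicit once the $A_i$ are known. It finds the largest observed point of $A$ and outputs a later unseen point of the same $A_i$.

## 4 An uncountable $(p,q)$-theorem

Proposition 3.5 finds infinite $k$-disjoint subfamilies inside every uncovered subfamily. We now assemble them into an uncountable one. A direct fusion need not preserve finite intersections, so we build a measure first.

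### 4.1 Unfolding an analytic family

Let $\mathcal H$ be analytic and not covered. Fix a continuous surjection $\Phi:\mathbb N^{\mathbb N}\to\mathcal H$. For a finite sequence $s$, write $[s]$ for its set of infinite extensions. Call $s$ *large* if $\Phi([s])$ is not covered. Let $Z$ be the set of points all of whose initial segments are large. The empty sequence is large.

**Lemma 4.1.**

- *(a) If $s$ is large, then $\Phi([s]\cap Z)$ is not covered.*
- *(b) Given $y\in Z$ and $M$, every sufficiently long initial segment $s$ of $y$ is large, and all languages in $\Phi([s])$ agree with $\Phi(y)$ on $[0,M)$.*

*Proof.* The complement of $Z$ is a countable union of sets $[t]$ with $t$ not large. Its image is therefore covered, which gives (a). Part (b) follows from the definition of $Z$ and continuity. ∎

### 4.2 A prior under which distant points are unlikely

**Lemma 4.2.** *Let $\mathcal H$ be analytic, of finite VC dimension, and not covered. There is a prior $\mu$, concentrated on a compact subfamily of $\mathcal H$, such that*
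$$\mu\{L:x\in L\}\longrightarrow0\qquad(x\to\infty).\tag{4.1}$$

*Proof.* Fix an admissible $k$ and put $p_j=k2^{j+1}$. We build a tree in which each node of depth $j$ has $p_j$ children. Such a node $v$ carries:

- a large sequence $s_v$;
- points $y_{v,1},\dots,y_{v,p_j}\in[s_v]\cap Z$, with languages $L_{v,i}=\Phi(y_{v,i})$;
- a cutoff $n_v$ such that every $x\ge n_v$ lies in at most $k-1$ of the $L_{v,i}$.

The last two items can be chosen for any large $s_v$. Indeed, by Lemma 4.1(a) and Proposition 3.5, the family $\Phi([s_v]\cap Z)$ has an infinite $k$-disjoint subfamily. Take $p_j$ of its members. Every sufficiently large cutoff then works.

The root carries the empty sequence. The children $v1,\dots,vp_j$ of $v$ are built in order, starting with $M_{v,1}=n_v$. Given $M_{v,i}$, use Lemma 4.1(b) to choose an initial segment $s_{vi}$ of $y_{v,i}$, longer than $s_v$, such that
$$\text{all languages in }\Phi([s_{vi}])\text{ agree with }L_{v,i}\text{ on }[0,M_{v,i}).\tag{4.2}$$
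Choose the points of $vi$ and a cutoff $n_{vi}>M_{v,i}$. Then put $M_{v,i+1}=n_{vi}$. The windows $[M_{v,i},n_{vi})$ of the children are pairwise disjoint, and $n_{vi}>n_v$ for every $i$.

Each branch determines a point $y=\bigcup s_v$ and a language $\Phi(y)$. This map is continuous on the compact space of branches. Choose a branch by taking a uniformly random child at each step, and let $\mu$ be the law of its language $L$.

Let $q_v(x)$ be the probability that $x\in L$, given that the branch passes through $v$. We claim that
$$q_v(x)\le2^{-j}\quad\text{whenever $v$ has depth $j$ and }x\ge n_v.\tag{4.3}$$
Fix $x$ and induct on $x-n_v$. The children of $v$ are of three kinds.

- If $x<M_{v,i}$, then $q_{vi}(x)=\mathbf 1[x\in L_{v,i}]$ by (4.2). These values sum to at most $k-1$.
- At most one child has $M_{v,i}\le x<n_{vi}$. It contributes at most $1$.
- If $x\ge n_{vi}$, then $q_{vi}(x)\le2^{-j-1}$ by induction.

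Averaging gives $q_v(x)\le k/p_j+2^{-j-1}=2^{-j}$, as claimed.

There are finitely many nodes of depth $j$. Beyond all their cutoffs, (4.3) gives $\mu\{L:x\in L\}\le2^{-j}$. ∎

### 4.3 From the prior to a perfect subfamily

**Lemma 4.3.** *Let $k$ be admissible for $\mathcal H$, and let $\mu$ be a prior on $\mathcal H$ satisfying (4.1). Then $k$ independent draws from $\mu$ almost surely have finite intersection.*

*Proof.* Let $\alpha$ be the probability of an infinite intersection, and put $\varepsilon_n=\sup_{x\ge n}\mu\{L:x\in L\}$. Draw $L_1,\dots,L_m$ independently.

For a $k$-set $J\subseteq\{1,\dots,m\}$, let $E_J$ be the following event: $\bigcap_{j\in J}L_j$ is infinite, and its least element $x_J\ge n$ lies in no $L_i$ with $i\notin J$. The point $x_J$ depends only on the draws indexed by $J$. Hence $\Pr(E_J)\ge\alpha(1-m\varepsilon_n)$.

On $E_J$, the membership vector of $x_J$ is the indicator of $J$. So at most $\pi^*_{\mathcal H}(m)$ of these events occur together. Taking expectations,
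$$\alpha(1-m\varepsilon_n)\binom mk\le\pi^*_{\mathcal H}(m).$$
Let $n\to\infty$ and then $m\to\infty$. Admissibility gives $\alpha=0$. ∎

We use the following theorem of Mycielski (1967). If $\mu$ is an atomless Borel probability measure on a Polish space $Y$, and a Borel set $R\subseteq Y^k$ has $\mu^k$-measure one, then there is a Cantor set in $Y$ all of whose $k$-tuples of distinct points lie in $R$.

**Theorem 4.4.** *Let $\mathcal H$ be analytic and of finite VC dimension, and let $k$ be admissible. Exactly one of the following holds.*

1. *$\mathcal H$ is covered.*
2. *$\mathcal H$ contains a $k$-disjoint Cantor set.*

*In the second case, $\mathcal H$ carries a prior under which every cone is null.*

*Proof.* A cone contains at most $k-1$ members of a $k$-disjoint family. So a covered family has no uncountable $k$-disjoint subfamily.

Suppose $\mathcal H$ is not covered. Take $\mu$ from Lemma 4.2, concentrated on a compact $\mathcal K\subseteq\mathcal H$. For infinite $C$, we have
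$$\mu({\uparrow}C)\le\inf_{x\in C}\mu\{L:x\in L\}=0.$$
In particular, $\mu$ is atomless. Lemma 4.3 and Mycielski's theorem, applied in $\mathcal K$, give the Cantor set. ∎

*Completion of Theorem 2.4.* Part (2) follows from Theorem 4.4. Part (3) follows from the first paragraph of its proof and Lemma 2.2. ∎

## 5 From inner covers to generators

An inner cover supplies countably many candidate sets. The difficulty is that a target may contain a long initial part of a candidate without containing all of it. Priors, deadlines and positive resolution each overcome this difficulty. The three results below need no VC assumption.

### 5.1 Priors

**Theorem 5.1.** *For every prior $\mu$ there is a generator $G_\mu$ that, for every covered family, generates all its members outside a $\mu$-null set. In particular, for any generator $G$, the languages generated by $G$ but not by $G_\mu$ form a null set.*

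*Proof.* Choose infinite sets $C_1,C_2,\dots$ maximizing the measure of $W=\bigcup_i{\uparrow}C_i$. The supremum is attained because countably many lists can be merged. By maximality, every cone lies in $W$ up to a null set. It suffices to generate almost every member of $W$.

By continuity from above, we can choose $N_j$ so large that
$$B_j=\{L:\text{for some }i\le j,\ C_i\cap[0,N_j)\subseteq L\text{ but }C_i\not\subseteq L\}$$
has measure at most $2^{-j}$.

Given the observed set $S$, find the largest $j\le|S|$ such that $C_i\cap[0,N_j)\subseteq S$ for some $i\le j$. Take the least such $i$, and output $\min(C_i\setminus S)$. If there is no such $j$, output $0$.

By the Borel–Cantelli lemma, almost every $L\in W$ lies in only finitely many $B_j$. For such $L$, choose $i_0\le j_0$ with $C_{i_0}\subseteq L$ and $L\notin B_j$ for all $j\ge j_0$. On any text for $L$, eventually $|S|\ge j_0$ and $C_{i_0}\cap[0,N_{j_0})\subseteq S$. From then on, the selected $j$ is at least $j_0$. Since $S\subseteq L$ and $L\notin B_j$, the selected $C_i$ lies in $L$. So every later output is correct.

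The last assertion follows from Lemma 2.2. ∎

For purely atomic priors, this recovers the information-theoretic theorem of Kleinberg and Mullainathan.

### 5.2 Deadlines

Call a nonempty compact family *coreless* if each of its nonempty relatively open subsets has finite intersection. A $k$-disjoint Cantor set is an example.

**Theorem 5.2.** *For an analytic family $\mathcal H$, the following are equivalent.*

1. *$\mathcal H$ is covered.*
2. *$\mathcal H$ is generatable under every deadline.*
3. *$\mathcal H$ has no coreless subfamily.*

*Proof.* **(1)⇒(2).** Let $C_1,C_2,\dots$ be an inner cover and $f$ a deadline. At time $t$, take the least $i$ such that $S_t$ contains every $x\in C_i$ with $f(x)\le t$. Output $\min(C_i\setminus S_t)$, or $0$ if no index qualifies.

On a timely text for $L$, an index with $C_i\subseteq L$ always qualifies. An index with some $x\in C_i\setminus L$ fails from time $f(x)$ on. So the choice converges to the least $i$ with $C_i\subseteq L$.

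**(2)⇒(3).** Let $\mathcal K\subseteq\mathcal H$ be coreless. For $L\in\mathcal K$, let $C(L,\ell)$ be the intersection of all members of $\mathcal K$ that agree with $L$ on $[0,\ell)$. These sets are finite, and for each $\ell$ there are finitely many of them. Let $c(x)$ bound their sizes for all $\ell\le x$, and put $f(x)=c(x)+x+1$.

Fix a generator. We construct $L_j\in\mathcal K$ and $0=\ell_0<\ell_1<\cdots$. At the end of stage $j$, the history will list $C_j=C(L_j,\ell_j)$ without repetition. At stage $0$, choose any $L_0$ and list $C_0$.

Let $z_j$ be the output at the end of stage $j$. If $z_j\in C_j$, it is not fresh; put $L_{j+1}=L_j$. Otherwise choose $L_{j+1}\in\mathcal K$ that agrees with $L_j$ on $[0,\ell_j)$ and omits $z_j$. Choose $\ell_{j+1}>\max(\ell_j,z_j)$ so large that $L_{j+1}\cap[0,\ell_{j+1})\not\subseteq C_j$. Then $C_j\subsetneq C_{j+1}$. Stage $j+1$ lists $C_{j+1}\setminus C_j$ in increasing order.

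The limit $L=\lim L_j$ belongs to $\mathcal K$, and $L\cap[0,\ell_j)\subseteq C_j\subseteq L$ for all $j$. We have therefore listed a text for $L$ on which every $z_j$ is an error. If $x\in L$ and $\ell_j\le x<\ell_{j+1}$, then $x$ appears by time $|C_j|+x+1\le f(x)$. So the text is $f$-timely.

**(3)⇒(1).** Suppose $\mathcal H$ is not covered, and use the notation of Section 4.1. For large $s$, the family $\Phi([s]\cap Z)$ has finite intersection, by Lemma 4.1(a). Choose $n(s)\ge|s|$ exceeding every point of that intersection.

Build a finitely branching tree of large sequences, starting from the empty one. Give $s$ the following children:

- a large extension $s^+$ of length greater than $n(s)$;
- for each $x\in[n(s),n(s^+))$, a large proper extension $s^x$ such that every language in $\Phi([s^x])$ omits $x$.

These exist by Lemma 4.1(b) and the choice of $n(s)$. The languages determined by the branches form a nonempty compact family $\mathcal K\subseteq\mathcal H$.

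Given a node $s$ and $x\ge n(s)$, follow $s,s^+,s^{++},\dots$ to the node $t$ with $n(t)\le x<n(t^+)$. Every branch through $t^x$ omits $x$. Hence the languages of the branches through $s$ have finite intersection. By continuity, each nonempty relatively open subset of $\mathcal K$ contains all the languages through some node. So $\mathcal K$ is coreless. ∎

For compact $\mathcal H$, this gives a criterion by ordinal rank. Delete all relatively open subsets with infinite intersection, and iterate transfinitely. The process stops at a countable stage, and its remainder is empty or coreless. The three conditions hold exactly when the remainder is empty.

### 5.3 Positive resolution

**Proposition 5.3.** *Every covered, positively resolved family is generatable.*

*Proof.* Let $C_1,C_2,\dots$ be an inner cover. Given $S$, take the least $i$ such that, for every $x\in C_i$, some member of the family contains $S\cup\{x\}$. Output $\min(C_i\setminus S)$, or $0$ if no index qualifies.

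On a text for $L$, indices with $C_i\subseteq L$ always qualify. Every other index eventually fails forever, by positive resolution. The choice therefore converges to the least $i$ with $C_i\subseteq L$. ∎

Any family of graphs of total functions on a common domain is positively resolved, since an observed value excludes all other values at that argument. So is any compact family in which no member properly contains another. Indeed, if every finite part of $L\cup\{x\}$ extends to a member, compactness gives a member containing $L\cup\{x\}$.

### 5.4 Proof of the characterization

*Proof of Theorem 2.6.* Condition (b) implies (a), since a cone contains fewer than $k$ members of a $k$-disjoint family. It implies (c) by Theorem 5.1, and it is equivalent to (d) by Theorem 5.2.

Suppose (b) fails. Write $\mathcal H=\bigcup_n\mathcal H_n$, where each $\mathcal H_n$ has finite VC dimension. Replacing $\mathcal H_n$ by $\mathcal H\cap\overline{\mathcal H_n}$ makes it analytic and preserves its VC dimension. Some $\mathcal H_n$ is not covered. Theorem 4.4 gives a $k$-disjoint Cantor set, so (a) fails.

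It also gives a prior under which all cones are null. By Lemma 2.2, the languages generated by any one generator form a covered family, and hence a null set. So (c) fails in the strong form stated.

The claim about positively resolved families follows from Lemma 2.2 and Proposition 5.3. ∎

## 6 Two consequences

The first consequence is a boosting theorem. For a VC family, a data-independent sampler with constant validity yields a generator that eventually makes no errors.

**Corollary 6.1.** *Let $\mathcal H$ have finite VC dimension, and let $k$ be admissible. The following are equivalent.*

1. *Every $k$-disjoint subfamily is finite.*
2. *There are $c>0$ and probability distributions $\nu_n$ on $X$ such that $\nu_n(F)\to0$ for every finite $F$, and $\liminf_n\nu_n(L)\ge c$ for every $L\in\mathcal H$.*

*In this case $\mathcal H$ is generatable with singleton witnesses.*

*Proof.* Assume (1). Let $\nu_n$ choose $i\le N$ uniformly and return the $n$th element of the set $A_i$ from Proposition 3.5. Then (2) holds with $c=1/N$.

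Assume (2), and let $L_1,\dots,L_p$ be $k$-disjoint. Outside a finite set, each point lies in at most $k-1$ of them. Hence
$$pc\le\liminf_n\sum_{i\le p}\nu_n(L_i)\le k-1.$$
This proves (1). The last assertion is Theorem 2.4(1). ∎

For example, fix any map from strings over a finite alphabet to $\mathbb R^r$, followed by a fixed feedforward architecture with piecewise polynomial activations and a threshold output. The resulting family has finite VC dimension (Goldberg and Jerrum, 1995). Consider all real weights that accept at least a fraction $c$ of the strings of every sufficiently large length. Their languages form a generatable family, however irregular the feature map is.

The second consequence tests an individual prior.

**Corollary 6.2.** *Let $\mu$ be a prior on a family of finite VC dimension, with $k$ admissible. The following are equivalent.*

1. *Some generator succeeds with positive probability.*
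2. *With positive probability, $k$ independent draws have infinite intersection.*
3. *$\limsup_{x\to\infty}\mu\{L:x\in L\}>0$.*

*Proof.* By Lemma 2.2 and Theorem 5.1, condition (1) holds exactly when some cone has positive measure. Such a cone gives (2), and (2) implies (3) by Lemma 4.3.

Assume (3), and choose distinct points $x_n$ with $\mu\{L:x_n\in L\}\ge c>0$. By Lemma 3.4(a), we may assume that membership along $(x_n)$ stabilizes for every language in the family. By dominated convergence, the languages containing a tail of $(x_n)$ have measure at least $c$. Some tail therefore defines a cone of positive measure. ∎

## 7 Why the hypotheses are needed

**Proposition 7.1.** *There are two Borel families of VC dimension at most two, one generatable and one not, such that for every $k\ge2$ each has an infinite $k$-disjoint subfamily and no uncountable one.*

*Proof.* Let the universe be the disjoint union of $A=\{a_0,a_1,\dots\}$ and the set $B$ of finite binary strings. For an infinite binary sequence $y$, let $B_y$ be its set of finite prefixes. Define
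$$D_s=\{a_0,\dots,a_{|s|}\}\cup B_{s000\cdots},\qquad \mathcal D=\{D_s:s\in B\},\qquad \mathcal H=\mathcal D\cup\{A\cup B_y:y\in\{0,1\}^{\mathbb N}\}.$$
Both families are Borel. No two points of $A$ are shattered, and no two points of $B$ are shattered. So the VC dimension is at most two.

Both families are covered, so neither has an uncountable $k$-disjoint subfamily. Both contain the infinite $2$-disjoint family $\{D_{0^n1}:n\ge0\}$. The family $\mathcal D$ is countable and hence generatable.

Suppose $G$ generates every member of $\mathcal D$. We build a text in stages. Each stage starts with a string $s$ and a history inside $D_s$ whose points in $B$ are prefixes of $s$. Initially both are empty.

Show $a_0,\dots,a_{|s|}$ and all prefixes of $s$, and then show $s0,s00,\dots$. Continuing forever would give a text for $D_s$. So at some point in this last phase, $G$ outputs a fresh element of $D_s$. It has the form $s0^j$ with $j>i$, where $s0^i$ is the longest string shown. Start the next stage with $s0^i1$.

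The stage strings converge to a sequence $y$, and the history is a text for $A\cup B_y$. Each selected output $s0^j$ lies outside this language. Thus $\mathcal H$ is not generatable. ∎

So the null set in Theorem 2.6(c) cannot be removed.

**The exponent is optimal.** Fix $r\ge2$. Let the universe consist of $r$-tuples of binary strings of equal length. Let $L_y$ contain the tuples having some coordinate that is a prefix of $y$. Any $r$ of these languages have infinite intersection, whereas any $r+1$ have finite intersection. The family is therefore not generatable, although its $r$-disjoint subfamilies have fewer than $r$ members.

On $m$ sequences, the prefix relation cuts out at most $2m$ subsets, so $\pi^*(m)\le(2m)^r$. Hence $o(m^k)$ cannot be weakened to $O(m^k)$ in Definition 2.3.

**A VC assumption is necessary.** The languages of density one form a Borel family in which every finite intersection is infinite. This family is not covered: given countably many infinite sets, choose a density-zero set that meets each one, and take its complement. So parts (1) and (2) of Theorem 2.4 fail without the VC assumption. Li et al. (2026, Appendix D) use the same family for their finite-intersection barrier.

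**A definability assumption is necessary for Theorem 2.6.** Let $y$ range over an uncountable set with no perfect subset. The languages $B_y$ form an uncountable $2$-disjoint family of VC dimension one. Its Borel subfamilies are countable, so every prior on it is purely atomic. Thus (c) holds and (a) fails.

## 8 Scope and remaining questions

The results are information-theoretic and concern deterministic generators. The generator of Section 3 depends on sequences obtained by compactness. The generators of Sections 5.1 and 5.2 depend on the prior and the deadline, respectively. We make no claim about computability or running time.

Three questions remain open here:

1. Does Theorem 2.4(2) hold without analyticity?
2. Which families in the middle regime, beyond the positively resolved ones, are generatable on every target and every text?
3. Can the sequences of Proposition 3.5 be found effectively for semialgebraic families over a computable embedding?
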